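\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{ass}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Fb}{\bar{\mathcal{F}}}
\newcommand{\Gb}{\bar{\mathcal{G}}}
\newcommand{\Gh}{\widehat{\mathcal{G}}}
\newcommand{\fb}{\bar f}
\newcommand{\ft}{\tilde f}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Lip}{Lip}

\title{Sharp Error Bounds and Full Order Convergence\\
for Parareal with Discontinuous Sources}
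\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Parareal algorithm can lose convergence order when the source term of a
differential equation is discontinuous. We determine this loss and show how to
avoid it. For the algorithm of Gander, Kulchytska-Ruchka, Niyonzima and
Sch\"ops, whose coarse propagator omits the non-smooth part of the source, we
prove matching upper and lower error bounds for all $L^p$ classes, coarse orders
and iteration numbers. They improve the earlier estimate for affine problems
and correct it for nonlinear ones. We then prove that a coarse propagator which
uses a bounded number of linear functionals of the source per time interval
gains at most two orders per iteration, and that this limit is attained.
Finally, for every order $l$ we construct a coarse propagator with which the
estimate of the smooth theory holds for every integrable source. Its number of
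function evaluations does not depend on the number of discontinuities.
\end{abstract}

\noindent\textbf{Key words.} Parareal, parallel-in-time integration,
discontinuous sources, order reduction, lower bounds, pulse-width modulation

\smallskip
\noindent\textbf{AMS subject classifications.} 34A36, 65L06, 65L20, 65L70, 65Y05

\section{Introduction}\label{sec:intro}

Time stepping is sequential, and this limits the speed of a simulation once
its spatial part has been distributed over as many processors as it can use.
Parallel-in-time methods address this limit; a survey is given in
\cite{Gander15}. One of the most widely used is the Parareal algorithm of
Lions, Maday and Turinici \cite{LMT,GV}. It cuts $(0,T]$ into $N$ intervals of
length $h$, runs an accurate fine propagator on all of them simultaneously, and
couples the results through a cheap coarse propagator. For smooth nonlinear
problems and a coarse method of order $l$, Gander and Hairer \cite{GH} proved
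that the error at time $T$ after $k$ iterations is $O(h^{l(k+1)})$.

Smoothness fails in power electronics, where a pulse-width-modulated (PWM)
source may switch many times in one coarse step. Gander, Kulchytska-Ruchka,
Niyonzima and Sch\"ops \cite{GKNS} split the right-hand side into a smooth part
$\fb(t,u)$ and a source $\ft\in L^p$, and let the coarse propagator solve the
\emph{reduced} problem $u'=\fb(t,u)$. Their main theorem gives an error
$O(h^{lk-1/p})$ at time $T$. The approach was extended to periodic problems in
\cite{GKS}, and a multirate coarse propagator for PWM sources was tested in
\cite{PKS}. Related work treats fast oscillations by averaging \cite{HW},
parabolic equations with additive noise \cite{BW}, and nonlinear Schr\"odinger
equations with low-regularity integrators \cite{LZ}.

In this paper we ask how much order is really lost, and whether the loss can be
avoided. We give three answers. The orders quoted here refer to the error at
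time $T$, for fixed $k$, in the worst case over a ball of sources.
\begin{enumerate}
\item For the algorithm of \cite{GKNS} and every $1\le p\le\infty$, the exact
order is $lk$ for affine problems and $k$ for nonlinear problems
(Theorems~\ref{thm:upper} and~\ref{thm:lower}). The loss of $1/p$ does not
occur. On the other hand, the gain of $l$ orders per iteration stated in
\cite{GKNS} does not extend to nonlinear problems when $l\ge2$. The error is
controlled by the \emph{primitive} of $\ft$, which is small for fast PWM signals
although their $L^p$ norms are not.
\item No better smoothing of the source can restore high order, as long as it is
linear. If the coarse propagator sees $O(N)$ linear functionals of the source,
such as samples, moments or Fourier coefficients, then the order is at most
$2(k+1)$ (Theorem~\ref{thm:barrier}). A shift of the argument of the reduced
coarse propagator gives the order $\min(l,2)(k+1)$ for $L^2$ sources
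(Theorem~\ref{thm:shift}).
\item Order reduction can nevertheless be removed completely. For every $l$ and
every $\ft\in L^1$ we construct a coarse propagator which uses $O(N)$
evaluations of $\fb$ and for which the Gander--Hairer estimate, of order
$l(k+1)$, holds (Theorem~\ref{thm:full}). The constants depend on the source
only through its $L^1$ norm and the number of its independent components.
\end{enumerate}

Several ingredients come from earlier work. The error recurrence is that of
\cite{GH}, and the Lipschitz constant of the difference of the two propagators
is also the central quantity in \cite{BW,LZ}. The shift is borrowed from the
shifted methods for stochastic equations of Foster, dos Reis and Strange
\cite{FRS}. An obstruction to matching two moments of the input of a control
system appears in \cite[Example~1]{ZCGBV}. Our construction combines the
Chen--Fliess expansion \cite{Fliess}, which underlies high-order schemes for
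controlled and rough equations \cite{GK,RR}, with functionally fitted
Runge--Kutta methods \cite{Ozawa}. Basis functions obtained by repeated
integration of a PWM signal are used in the coarse propagator of \cite{PKS}.

Section~\ref{sec:setting} states the problem, and Section~\ref{sec:parareal}
recalls the algorithm and the known estimates. The three results are proved in
Sections~\ref{sec:sharp}, \ref{sec:linear} and~\ref{sec:full}.
Section~\ref{sec:pwm} applies them to PWM sources, and
Section~\ref{sec:conclusions} concludes.

\section{Problem setting}\label{sec:setting}

We study the initial value problem
\begin{equation}\label{eq:ivp}
u'(t)=\fb(t,u(t))+\ft(t),\quad t\in(0,T],\qquad u(0)=u_0\in\R^d,
\end{equation}
together with the reduced problem
\begin{equation}\label{eq:red}
\bar u'(t)=\fb(t,\bar u(t)),\quad t\in(0,T],\qquad \bar u(0)=u_0 .
\end{equation}
We fix a norm on $\R^d$ and use the induced matrix norm. In all examples it is
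the maximum norm.

\begin{ass}\label{ass:f}
The function $\fb$ and its Jacobian $\fb_u$ are continuous on
$[0,T]\times\R^d$, with $\|\fb_u\|\le L$ and
$\|\fb_u(t,U)-\fb_u(t,V)\|\le M\|U-V\|$.
\end{ass}

\begin{ass}\label{ass:source}
The source $\ft$ is integrable on $(0,T)$. Its primitive is denoted by
$W(t):=\int_0^t\ft(s)\dd s$.
\end{ass}

One can take $M=0$ exactly when $\fb$ is affine in $u$. The function $v=u-W$
satisfies $v'=\fb(t,v+W(t))$, whose right-hand side is continuous in $t$ and
$C^1$ in $v$. Hence \eqref{eq:ivp} has a unique absolutely continuous solution,
and this solution is a $C^1$ function of the initial value.

We write $C_b^j$ for the functions of $(t,u)$ whose derivatives of orders
$0,\dots,j$ are continuous and bounded, $\Lip$ for the Lipschitz constant of a
map on $\R^d$, and $q$ for the exponent conjugate to $p\in[1,\infty]$.

\section{The Parareal algorithm and known convergence estimates}
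\label{sec:parareal}

Let $h=T/N$, $T_n=nh$ and $I_n=(T_{n-1},T_n]$, and put
$W_n(t):=W(t)-W(T_{n-1})$. We denote by $\F_n$ and $\Fb_n$ the exact solution
maps across $I_n$ of the differential equations in \eqref{eq:ivp} and
\eqref{eq:red}. As in \cite{GH,GKNS}, the fine propagator is $\F_n$. Given
coarse propagators $\G_n:\R^d\to\R^d$, the Parareal algorithm sets $U_0^k=u_0$
and computes
\begin{equation}\label{eq:parareal}
U_n^0=\G_n(U_{n-1}^0),\qquad
U_n^{k+1}=\F_n(U_{n-1}^k)+\G_n(U_{n-1}^{k+1})-\G_n(U_{n-1}^k).
\end{equation}
Its error is $e_n^k:=\|u(T_n)-U_n^k\|$. For a smooth right-hand side and a
coarse method of order $l$, the estimate of \cite{GH} reads
\begin{equation}\label{eq:GH}
e_n^k\le C_3C_1^k\,h^{(l+1)(k+1)}(1+C_2h)^{n-k-1}\binom{n}{k+1}.
\end{equation}
Its order is $(l+1)(k+1)$ for fixed $n$, and $l(k+1)$ for $n=N$.

The algorithm of \cite{GKNS} takes $\G_n=\Gb_n$, where $\Gb_n$ is a method of
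order $l\ge1$ for the reduced problem. We use the following properties of such
a method.

\begin{ass}\label{ass:G}
There are constants $C_1,C_2,C_3\ge0$, independent of $h$ and $n$, such that
\[
\Lip(\Fb_n-\Gb_n)\le C_1h^{l+1},\qquad \Lip\Gb_n\le1+C_2h,\qquad
\|\Fb_n(U)-\Gb_n(U)\|\le C_3h^{l+1},
\]
where the last bound is required only for $U=\bar u(T_{n-1})$.
\end{ass}

These are the properties used in \cite{GH,GKNS}. For $\fb\in C_b^\infty$ and
small $h$, every Runge--Kutta method of order $l$ has them, with the last bound
valid for all $U$. (For the first bound, apply the method to the variational
equation as well.) The estimate stated in
\cite[Theorem~4.4]{GKNS}\footnote{We refer throughout to the arXiv version.} is
\begin{equation}\label{eq:GKNS}
e_n^k\le (C_1h^{l+1})^k\Bigl[C_4\|\ft\|_{L^p}h^{1/q}+C_3h^{l+1}\Bigr]
(1+C_2h)^{n-k-1}\binom{n}{k+1}.
\end{equation}
Its proof treats $\F_n(U)-\Fb_n(U)$ as independent of $U$. This is correct for
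affine problems, which include the circuit model of \cite{GKNS}. It is not
correct in general, and neither is \eqref{eq:GKNS}.

\begin{exa}\label{exa:counter}
Let $T=1$, $u=(x,y)$, $\fb=(0,xy)$, $\ft=(1,0)$ and $u_0=(0,1)$. Take
$\Gb_n=\Fb_n$, which is a method of every order. With $b=\ee^{h^2/2}-1$ we have
\[
\F_n(x,y)=(x+h,(1+b)\ee^{hx}y),\qquad \Fb_n(x,y)=(x,\ee^{hx}y).
\]
Hence $U_n^0=(0,1)$, and $x_n^k=T_n$ for $k\ge1$. Put $\rho_n=\ee^{hT_{n-1}}$.
By \eqref{eq:parareal}, the errors $\epsilon_n^k=y(T_n)-y_n^k$ satisfy
\[
\epsilon_n^1=\rho_n\epsilon_{n-1}^1+b\bigl(\rho_ny(T_{n-1})-1\bigr),\qquad
\epsilon_n^{k+1}=\rho_n\bigl(\epsilon_{n-1}^{k+1}+b\,\epsilon_{n-1}^k\bigr)
\quad(k\ge1).
\]
Since $y(t)=\ee^{t^2/2}$, we have $\rho_ny(T_{n-1})-1\ge h^2\binom n2$, and
induction gives
\[
\epsilon_N^k\ge b^kh^2\binom{N+1}{k+2}\sim\frac{(h/2)^k}{(k+2)!}
\qquad(k\ge1,\ h\to0).
\]
But \eqref{eq:GKNS} would give $O(h^{lk})$ for every $l$. All iterates lie in
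$[0,1]\times[1,\ee^{1/2}]$. We may therefore multiply $\fb$ by a smooth cutoff
function, so that $\fb\in C_b^\infty$, without changing them.
\end{exa}

Our upper bounds use the recurrence of \cite{GH} with constants that vary from
one interval to the next. Let $\sigma_k$ be the $k$th elementary symmetric
polynomial, with $\sigma_0=1$. Recall that
$\sigma_k(\alpha_1,\dots,\alpha_n)\le(\alpha_1+\dots+\alpha_n)^k/k!$ for
$\alpha_j\ge0$.

\begin{lem}\label{lem:rec}
Suppose that $\Lip\G_j\le\beta$, with $\beta\ge1$, and that
$\Lip(\F_j-\G_j)\le\alpha_j$ for all $j$. Then
\begin{equation}\label{eq:rec1}
e_n^k\le\beta^n\sigma_k(\alpha_1,\dots,\alpha_n)\max_{j\le n}\beta^{-j}e_j^0 .
\end{equation}
If also $\|\F_j(U)-\G_j(U)\|\le\alpha_j$ for all $j$ and $U$, then
\begin{equation}\label{eq:rec2}
e_n^k\le\beta^n\sigma_{k+1}(\alpha_1,\dots,\alpha_n).
\end{equation}
\end{lem}

\begin{proof}
With $V=u(T_{j-1})$, formula \eqref{eq:parareal} gives
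\[
u(T_j)-U_j^{k+1}=(\F_j-\G_j)(V)-(\F_j-\G_j)(U_{j-1}^k)
+\G_j(V)-\G_j(U_{j-1}^{k+1}).
\]
So $E_j^k:=\beta^{-j}e_j^k$ satisfies $E_0^k=0$ and
$E_j^{k+1}\le E_{j-1}^{k+1}+\alpha_jE_{j-1}^k$. The numbers
$\sigma_k(\alpha_1,\dots,\alpha_j)$ satisfy the same recurrence with equality,
and \eqref{eq:rec1} follows by induction. Under the additional hypothesis,
$E_j^0\le E_{j-1}^0+\alpha_j$. Thus $E_j^0\le\sigma_1(\alpha_1,\dots,\alpha_j)$,
and the same induction gives \eqref{eq:rec2}.
\end{proof}

\section{Sharp estimates for the reduced coarse propagator}\label{sec:sharp}

In this section $\G_n=\Gb_n$. We first measure how much $\F_n-\Fb_n$ depends on
the initial value.

\begin{lem}\label{lem:lip}
Under Assumptions~\ref{ass:f} and~\ref{ass:source},
\[
\Lip(\F_n-\Fb_n)\le M\ee^{2Lh}\int_{I_n}\|W_n(t)\|\dd t .
\]
\end{lem}

\begin{proof}
Let $v$ and $\bar v$ solve the full and the reduced equation on $I_n$, both
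starting from $U$. The function $\phi(t)=\int_{T_{n-1}}^t\|v-\bar v\|\dd s$
satisfies $\phi'\le\|W_n\|+L\phi$, so that
$\phi(T_n)\le\ee^{Lh}\int_{I_n}\|W_n\|\dd t$. The Jacobians $P=\partial_Uv$ and
$\bar P=\partial_U\bar v$ agree at $T_{n-1}$, and
\[
(P-\bar P)'=\fb_u(t,\bar v)(P-\bar P)+\bigl(\fb_u(t,v)-\fb_u(t,\bar v)\bigr)P,
\qquad \|P(t)\|\le\ee^{L(t-T_{n-1})}.
\]
Gronwall's inequality gives $\|P(T_n)-\bar P(T_n)\|\le M\ee^{Lh}\phi(T_n)$.
\end{proof}

\begin{thm}\label{thm:upper}
Let Assumptions~\ref{ass:f}--\ref{ass:G} hold, and put
\[
\eta_n:=\max_{0\le t\le T_n}\|W(t)\|,\qquad
\Omega_n:=\sum_{j=1}^n\int_{I_j}\|W_j(t)\|\dd t .
\]
Then for all $k\ge0$ and $1\le n\le N$,
\begin{equation}\label{eq:upper}
e_n^k\le\ee^{C_2T_n}\bigl(\ee^{LT_n}\eta_n+C_3T_nh^l\bigr)\,
\frac{\bigl(M\ee^{2Lh}\Omega_n+C_1T_nh^l\bigr)^k}{k!}.
\end{equation}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:lip}, we can apply Lemma~\ref{lem:rec} with $\beta=1+C_2h$ and
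$\alpha_j=C_1h^{l+1}+M\ee^{2Lh}\int_{I_j}\|W_j\|\dd t$. It remains to bound the
initial error. From
\[
\|u(t)-\bar u(t)\|\le\|W(t)\|+L\int_0^t\|u-\bar u\|\dd s
\]
we get $\|u(T_j)-\bar u(T_j)\|\le\ee^{LT_j}\eta_j$. Assumption~\ref{ass:G} gives
\[
\|\bar u(T_j)-U_j^0\|\le C_3h^{l+1}+\beta\|\bar u(T_{j-1})-U_{j-1}^0\|,
\]
and therefore $\|\bar u(T_j)-U_j^0\|\le\beta^jC_3T_jh^l$. Thus
$\beta^{-j}e_j^0\le\ee^{LT_n}\eta_n+C_3T_nh^l$ for $j\le n$, and
\eqref{eq:rec1} yields \eqref{eq:upper}.
\end{proof}

\begin{cor}\label{cor:upper}
Let Assumptions~\ref{ass:f}--\ref{ass:G} hold. There is a constant $C$,
depending only on $L,T,C_1,C_2,C_3$, such that
\begin{align}
e_n^k&\le\frac{C^{k+1}}{k!}\bigl(AT_n^{1/q}+T_nh^l\bigr)
\bigl(MAhT_n^{1/q}+T_nh^l\bigr)^k
&&\text{if }\|\ft\|_{L^p}\le A,\label{eq:Lp}\\
e_n^k&\le\frac{C^{k+1}}{k!}\bigl(\eta+T_nh^l\bigr)
\bigl(MT_n\eta+T_nh^l\bigr)^k
&&\text{if }\|W\|_{L^\infty}\le\eta.\label{eq:weak}
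\end{align}
\end{cor}

\begin{proof}
In the first case, H\"older's inequality gives
$\int_0^{T_n}\|\ft\|\dd t\le AT_n^{1/q}$. Hence $\eta_n\le AT_n^{1/q}$ and
$\Omega_n\le AhT_n^{1/q}$. In the second case, $\eta_n\le\eta$ and
$\Omega_n\le2T_n\eta$.
\end{proof}

Both bounds are optimal, simultaneously in $h$, $n$, $k$ and the size of the
source, up to the value of $C$.

\begin{thm}\label{thm:lower}
Let $T=1$. Let $\Gb_n$ be one step of a Runge--Kutta method of order $l$ whose
stability function satisfies $\ee^z-R(z)=\kappa_0z^{l+1}+O(z^{l+2})$ with
$\kappa_0\neq0$. There are a function $\fb\in C_b^\infty$ on $\R^3$, an initial
value $u_0$, and constants $c>0$ and $N_0$, such that the following holds
whenever $N\ge N_0$ and $0\le k<n\le N$.
\begin{enumerate}
\item[(i)] For all $p\in[1,\infty]$ and $A\in[0,1]$ there is a step function
$\ft$ with $\|\ft\|_{L^p}\le A$ and
\[
e_n^k\ge\frac{c^{k+1}}{k!}\bigl(AT_n^{1/q}+T_nh^l\bigr)
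\bigl(AhT_n^{1/q}+T_nh^l\bigr)^k .
\]
\item[(ii)] For all $\eta\in[0,1]$ there is a step function $\ft$ with
$\|W\|_{L^\infty}\le\eta$ and
\[
e_n^k\ge\frac{c^{k+1}}{k!}\bigl(\eta+T_nh^l\bigr)\bigl(T_n\eta+T_nh^l\bigr)^k .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $\varsigma$ be the sign of $\kappa_0$, and let $\chi$ equal $1$ on the first
half and $-1$ on the second half of every $I_j$. On $(0,T_n]$ consider
\[
x'=B_1\chi(t),\qquad y'=xy+B,\qquad z'=z+\varsigma B,\qquad u_0=(0,0,2).
\]
Thus $\fb=(0,xy,z)$ and $\ft=(B_1\chi,B,\varsigma B)$, and we set $\ft=0$ after
$T_n$. We cut off $\fb$ at the end of the proof. In case (i) take
$B_1=B=AT_n^{-1/p}$. In case (ii) take $B_1=\eta/h$ and $B=\eta/T_n$. Then $\ft$
obeys the required bound. With
\[
a:=BT_n,\qquad a_1:=B_1hT_n,\qquad\delta:=T_nh^l,
\]
both cases have $a_1\le a\le1$ and $B_1h\le1$, and both claims read
$e_n^k\ge c^{k+1}(a+\delta)(a_1+\delta)^k/k!$. All indices $j$ below are at most
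$n$.

\emph{The components $x$ and $y$.} These do not interact with $z$. The points
$(0,y)$ are equilibria of their reduced equation, so they are fixed by $\Gb_j$.
On each $I_j$ the function $x$ is a nonnegative tent with integral $B_1h^2/4$.
Therefore
\[
\F_j(0,y)=(0,(1+b)y+\gamma),\qquad b=\ee^{B_1h^2/4}-1\ge\tfrac14B_1h^2,
\qquad\gamma\ge Bh .
\]
It follows that $x_j^k=0$, $y_j^0=0$ and
$y_j^{k+1}=y_{j-1}^{k+1}+b\,y_{j-1}^k+\gamma$. Hence
\[
y_j^k=\gamma\sum_{i=1}^k\binom ji b^{i-1},\qquad
y(T_j)=\gamma\sum_{i=1}^j\binom ji b^{i-1},
\]
and
\begin{equation}\label{eq:lowy}
e_n^k\ge\binom n{k+1}\gamma b^k\ge\binom n{k+1}n^{-(k+1)}\,a\,(a_1/4)^k .
\end{equation}

\emph{The component $z$.} Put $R=R(h)$ and $\kappa=\ee^h-R$. For $N\ge N_0$ we
have $1\le R\le\ee^{2h}$ and
$\frac12|\kappa_0|h^{l+1}\le\varsigma\kappa\le2|\kappa_0|h^{l+1}$. Since
$BT_n\le1$, the solution $z(t)=2\ee^t+\varsigma B(\ee^t-1)$ lies in $[1,3\ee]$ on
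$[0,T_n]$. The errors $\epsilon_j^k=z(T_j)-z_j^k$ satisfy
\begin{equation}\label{eq:zrec}
\epsilon_j^0=R\,\epsilon_{j-1}^0+\kappa z(T_{j-1})+\varsigma B(\ee^h-1),\qquad
\epsilon_j^{k+1}=R\,\epsilon_{j-1}^{k+1}+\kappa\,\epsilon_{j-1}^k .
\end{equation}
By induction,
$\varsigma^{k+1}\epsilon_j^k\ge\binom j{k+1}|\kappa|^k(|\kappa|+Bh)$. With
$c_0=\min(1,|\kappa_0|/2)$ this gives
\begin{equation}\label{eq:lowz}
e_n^k\ge\binom n{k+1}n^{-(k+1)}\,c_0^{k+1}(a+\delta)\,\delta^k .
\end{equation}

\emph{Conclusion.} We have
$\binom n{k+1}n^{-(k+1)}\ge(k+1)^{-(k+1)}\ge(2\ee)^{-(k+1)}/k!$. Distinguishing
the cases $a_1\ge\delta$ and $a_1<\delta$, and using $a\ge a_1$, we also have
\[
(a+\delta)(a_1+\delta)^k\le2^{k+1}\max\{a\,a_1^k,\ (a+\delta)\delta^k\}.
\]
So \eqref{eq:lowy} and \eqref{eq:lowz} give the claim.

Finally, $0\le y_j^k\le y(T_j)\le\ee^{1/4}$, and \eqref{eq:zrec} gives
\[
|\epsilon_j^k|\le R^j\binom j{k+1}|\kappa|^k(3\ee|\kappa|+\ee Bh)
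\le\ee^3(6|\kappa_0|+1)\ee^{2|\kappa_0|}.
\]
Hence all iterates, Runge--Kutta stages and fine trajectories lie in a ball that
does not depend on $N,n,k,B,B_1$. We cut off $\fb$ smoothly outside this ball
and enlarge $N_0$ so that the stage equations are uniquely solvable. This does
not change the iterates.
\end{proof}

\begin{rem}
Backward Euler and Crank--Nicolson satisfy the hypothesis of
Theorem~\ref{thm:lower}. For fixed $k$, the right-hand side of \eqref{eq:GKNS}
has the size
\[
\bigl(n^{1/p}AT_n^{1/q}+T_nh^l\bigr)(T_nh^l)^k .
\]
For affine problems, \eqref{eq:Lp} removes the factor $n^{1/p}$, and the
$z$-equation in the last proof shows that the result is optimal. For nonlinear
problems, take $n=k+1$ and $A=1$ in Theorem~\ref{thm:lower}(i). The error is then
at least a multiple of $h^{k+(k+1)/q}$, whereas \eqref{eq:GKNS} is
$O(h^{(l+1)k+1/q})$. So for $k\ge1$ the estimate \eqref{eq:GKNS} fails unless
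$l=1$ and $p=\infty$.
\end{rem}

\section{Coarse propagators with linear information on the source}
\label{sec:linear}

One may hope to do better by passing a more accurate smooth approximation of the
source to the coarse propagator. Usual choices are a truncated Fourier series,
a piecewise polynomial projection, or point values as in the original Parareal
algorithm. All of them depend linearly on the source.

\subsection{An order barrier}

Let $T=1$ and consider the problem
\begin{equation}\label{eq:barrier}
x'=w(t),\qquad y'=x^2y,\qquad (x,y)(0)=(0,1),
\end{equation}
with $\fb=(0,x^2y)$ cut off smoothly outside $[-3,3]^2$.

\begin{thm}\label{thm:barrier}
Let $J\ge1$ be an integer, and let $\Gamma$ be a linear map from the step
functions on $(0,1]$ to $\R^{JN}$. Suppose that the coarse propagators for
\eqref{eq:barrier} depend on $w$ only through $\Gamma w$, and that they fix the
equilibria $(0,y)$ when $\Gamma w=0$. Then there is a step function $w$ with
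$|w|\le1$ such that
\[
e_N^k\ge\left(\frac{h^2}{576\,J^2\,(k+1)}\right)^{k+1}
\qquad\text{whenever }k+1\le N/3 .
\]
\end{thm}

\begin{proof}
Divide each $I_n$ into $2J$ cells of length $\ell=h/(2J)$. For
$\theta\in[-1,1]^{2JN}$, let $w_\theta$ equal $\theta_i$ on the first half and
$-\theta_i$ on the second half of the $i$th cell. We use a standard extreme
point argument. Let $\theta$ be an extreme point of the nonempty polytope
$\{\theta\in[-1,1]^{2JN}:\Gamma w_\theta=0\}$. At most $JN$ of its coordinates
lie in $(-1,1)$. Otherwise a nonzero vector in the kernel would be supported on
these coordinates, and we could move $\theta$ along it in both directions.

Thus $|\theta_i|=1$ on at least $JN$ cells. Let $K$ be the number of intervals
$I_n$ that contain at least $J/2$ such cells. Then $JN\le2JK+(N-K)J/2$, so
$K\ge N/3$.

Take $w=w_\theta$. Then $x$ vanishes at the ends of each cell, and the integral
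of $x^2$ over the $i$th cell is $\theta_i^2\ell^3/12$. Hence
$\F_n(0,y)=(0,(1+b_n)y)$ with $b_n=\exp(\int_{I_n}x^2\dd t)-1\ge0$. For at least
$K$ indices $n$ we have
\[
b_n\ge b:=\frac J2\cdot\frac{\ell^3}{12}=\frac{h^3}{192J^2}.
\]
Since $\G_n(0,y)=(0,y)$, the iteration reads $x_n^k=0$, $y_n^0=1$ and
$y_n^{k+1}=y_{n-1}^{k+1}+b_ny_{n-1}^k$. Its solution is
$y_n^k=\sum_{i\le k}\sigma_i(b_1,\dots,b_n)$, while
$y(T_n)=\prod_{j\le n}(1+b_j)\le\ee$. In particular the cutoff is never reached,
and
\[
e_N^k\ge\sigma_{k+1}(b_1,\dots,b_N)\ge\binom K{k+1}b^{k+1}
\ge\left(\frac{Nb}{3(k+1)}\right)^{k+1}.\qedhere
\]
\end{proof}

No bound on the cost of the coarse propagator was assumed. The theorem applies
even if the problem with the smoothed source is solved exactly. For $l\ge3$, the
estimate \eqref{eq:GH} can therefore hold uniformly over bounded sources only if
the number of functionals per interval grows at least like $h^{1-l/2}$.

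\subsection{A shifted coarse propagator}

The barrier is attained with two linear functionals per interval and source
component. Following the idea of \cite{FRS}, define
\begin{equation}\label{eq:shift}
\Gh_n(U):=\Gb_n(U+\overline W_n)-\overline W_n+W_n(T_n),\qquad
\overline W_n:=\frac1h\int_{I_n}W_n(t)\dd t .
\end{equation}
This requires one call of the unmodified reduced solver. Let
$\omega_n:=\sup_{s,t\in I_n}\|W(t)-W(s)\|$.

\begin{thm}\label{thm:shift}
Let $\fb\in C_b^3$ and $\ft\in L^1$, and let Assumption~\ref{ass:G} hold with its
last bound valid for all $U$. Then the iteration \eqref{eq:parareal} with
$\G_n=\Gh_n$ satisfies
\[
e_n^k\le\frac{\ee^{C_2T_n}C^{k+1}}{(k+1)!}
\Bigl(T_nh^l+\sum_{j=1}^nh\,\omega_j(h+\omega_j)\Bigr)^{k+1},
\]
where $C$ is independent of $\ft,h,n,k$. If $\ft\in L^2$, the sum is at most
$h^2(\|\ft\|_{L^1}+\|\ft\|_{L^2}^2)$.
\end{thm}

\begin{proof}
On $I_n$, let $v$ solve the full equation starting from $U$, and let $\bar v$
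solve the reduced equation starting from $U+\overline W_n$. The function
$Z=W_n-\overline W_n$ has mean zero, and $\|Z\|\le\omega_n$. Put
$\xi=v-\bar v-Z$. Then
\[
\xi(t)=\int_{T_{n-1}}^t\bigl(\fb(s,v)-\fb(s,\bar v)\bigr)\dd s,\qquad
\F_n(U)-\Gh_n(U)=\xi(T_n)+(\Fb_n-\Gb_n)(U+\overline W_n).
\]
Gronwall's inequality gives $\|\xi\|\le Ch\omega_n$. By Taylor's formula, and
because $\bar v'$ is bounded,
\[
\fb(s,v)-\fb(s,\bar v)=\fb_u(s,\bar v)(Z+\xi)+O(\omega_n^2)
=\fb_u\bigl(T_{n-1},\bar v(T_{n-1})\bigr)Z(s)+O(h\omega_n+\omega_n^2).
\]
The first term on the right integrates to zero over $I_n$. Hence
$\|\xi(T_n)\|\le Ch\omega_n(h+\omega_n)$.

The pairs $(v,\partial_Uv)$ and $(\bar v,\partial_U\bar v)$ solve a full and a
reduced problem of the same type. The smooth part is now
$(v,P)\mapsto(\fb(t,v),\fb_u(t,v)P)$, the source is $(\ft,0)$, and the shift is
$(\overline W_n,0)$. Both pairs stay in the convex set $\|P\|\le\ee^{LT}$, on
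which the smooth part is $C_b^2$. The argument above thus also gives
$\|\partial_U\xi(T_n)\|\le Ch\omega_n(h+\omega_n)$.

Since $\Lip\Gh_n=\Lip\Gb_n$, we can apply \eqref{eq:rec2} with
$\alpha_j=C(h^{l+1}+h\omega_j(h+\omega_j))$. The last statement follows from
$\omega_j\le\int_{I_j}\|\ft\|\dd t$ and
$\omega_j^2\le h\int_{I_j}\|\ft\|^2\dd t$.
\end{proof}

\section{A coarse propagator without order reduction}\label{sec:full}

By Theorem~\ref{thm:barrier}, higher order requires nonlinear information on the
source. We build it into the coefficients of a Runge--Kutta method. Write
\[
\ft(t)=\sum_{i=1}^rw_i(t)\,b_i,\qquad w_i\in L^1(0,T),\qquad b_i\in\R^d,\quad
\|b_i\|\le1 .
\]
This is always possible with $r\le d$. In applications $r$ is the number of
independent sources, for instance $r=3$ for a three-phase supply. Put $w_0:=1$
and $|w|:=|w_1|+\dots+|w_r|$. Fix an order $l\ge1$ and a number $A>0$ with
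\begin{equation}\label{eq:A}
A\ge\frac1T\int_0^T|w|\dd t .
\end{equation}

\subsection{Construction}

\emph{Cells.} Divide $I_n$ into
$J_n:=\max\{1,\lceil(Ah)^{-1}\int_{I_n}|w|\dd t\rceil\}$ subintervals, called
cells, on which $|w|$ has equal integrals. By \eqref{eq:A},
\begin{equation}\label{eq:cells}
\sum_{n=1}^NJ_n\le2N,\qquad\text{and}\qquad
\int_{\text{cell}}(1+|w|)\dd t\le\mu:=(1+A)h\quad\text{for every cell}.
\end{equation}
If $|w|\le A$, then each $I_n$ is a single cell.

\emph{Spaces.} On a cell with endpoints $t_0<t_1$, define spaces of continuous
functions by $\V_0=\{0\}$ and
\[
\V_{j+1}:=\operatorname{span}\Bigl(\{1\}\cup\Bigl\{t\mapsto\int_{t_0}^t
w_i\phi\dd s\ :\ \phi\in\V_j,\ 0\le i\le r\Bigr\}\Bigr).
\]
Then $\nu:=\dim\V_l\le S:=1+(r+1)+\dots+(r+1)^{l-1}$.

\emph{Nodes.} Let $\phi_1,\dots,\phi_\nu$ be a basis of $\V_l$. Choose Fekete
points for it, that is, points $\tau_1,\dots,\tau_\nu\in[t_0,t_1]$ which maximize
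$|\det(\phi_i(\tau_j))|$. The maximum is positive by linear independence. By
Cramer's rule, the Lagrange functions $\lambda_i\in\V_l$, defined by
$\lambda_i(\tau_j)=\delta_{ij}$, satisfy $|\lambda_i|\le1$. For a continuous
function $g$ on $[T_{n-1},T_n]$, define $\Pi g:=\sum_ig(\tau_i)\lambda_i$ on each
cell. The operator $\Pi$ reproduces $\V_l$ on each cell, and
$\sup\|\Pi g\|\le S\sup\|g\|$.

\emph{Propagator.} For $t\in[T_{n-1},T_n]$ set
\begin{equation}\label{eq:picard}
Y_0(t)=U+W_n(t),\qquad
Y_{j+1}(t)=U+W_n(t)+\int_{T_{n-1}}^t\Pi\bigl[\fb(\cdot,Y_j)\bigr](s)\dd s,
\end{equation}
and define $\G_n^*(U):=Y_l(T_n)$.

Only the values of $Y_0,\dots,Y_{l-1}$ at the nodes are needed. So $\G_n^*$ is an
explicit Runge--Kutta method with at most $lSJ_n$ stages. Its coefficients are
integrals of the $\lambda_i$, and its stages are shifted by the values
$W_n(\tau_i)$. These data depend on the source, but not on $\fb$, $U$ or $k$.

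\subsection{Convergence}

For a function $g(t;U)$ with $t\in I_n$ and $U\in\R^d$, let
$\|g\|_*:=\sup\|g\|+\sup\|\partial_Ug\|$. Let $v(t;U)$ solve the full equation on
$I_n$ starting from $U$, so that $\|\partial_Uv\|\le\ee^{LT}$. In this subsection
$C$ denotes constants that depend only on $l$, $r$, $T$, the norm on $\R^d$, and
the $C_b^{l+1}$ norm of $\fb$.

\begin{lem}\label{lem:interp}
If $\fb\in C_b^{l+1}$, then $\|(I-\Pi)[\fb(\cdot,v)]\|_*\le C\mu^l$.
\end{lem}

\begin{proof}
We work on one cell, with left endpoint $t_0$. We claim that for $0\le j\le l$
and every scalar function $g\in C_b^{j+1}$,
\begin{equation}\label{eq:fliess}
g(t,v(t;U))=\phi(t;U)+\rho(t;U),\qquad
\|\rho\|_*\le C\mu^j\|g\|_{C_b^{j+1}},
\end{equation}
where $\phi(\cdot\,;U)$ is a linear combination of elements of $\V_j$ with
coefficients that are $C^1$ in $U$. For $j=0$ take $\phi=0$.

Suppose that the claim holds for some $j<l$, and let $g\in C_b^{j+2}$. Put
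$D_0=\partial_t+\fb\cdot\nabla_u$, and $D_i=b_i\cdot\nabla_u$ for $1\le i\le r$.
Since $v$ is absolutely continuous, the chain rule gives
\[
g(t,v(t))=g(t_0,v(t_0))+\sum_{i=0}^r\int_{t_0}^tw_i(s)\,(D_ig)(s,v(s))\dd s .
\]
Each $D_ig$ lies in $C_b^{j+1}$, with norm at most $C\|g\|_{C_b^{j+2}}$. So it has
a decomposition $\phi^{(i)}+\rho^{(i)}$ as in \eqref{eq:fliess}. Set
\[
\phi=g(t_0,v(t_0))+\sum_{i=0}^r\int_{t_0}^tw_i\phi^{(i)}\dd s,\qquad
\rho=\sum_{i=0}^r\int_{t_0}^tw_i\rho^{(i)}\dd s .
\]
Then $\phi(\cdot\,;U)\in\V_{j+1}$, and $\|\rho\|_*\le\mu\max_i\|\rho^{(i)}\|_*$ by
\eqref{eq:cells}. This proves the claim.

Apply it with $j=l$ to the components of $\fb$. The nodes do not depend on $U$,
so $\Pi$ commutes with $\partial_U$. Therefore $(I-\Pi)\phi=0$ and
$\|(I-\Pi)\rho\|_*\le(1+S)\|\rho\|_*$.
\end{proof}

\begin{thm}\label{thm:full}
Let $l\ge1$, $\fb\in C_b^{l+1}$ and $\ft\in L^1$, and let $A>0$ satisfy
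\eqref{eq:A}. One pass of the coarse propagators $\G_1^*,\dots,\G_N^*$ uses at
most $2lSN$ evaluations of $\fb$. For all $N\ge1$, $1\le n\le N$ and $k\ge0$, the
iteration \eqref{eq:parareal} with $\G_n=\G_n^*$ satisfies
\begin{equation}\label{eq:full}
e_n^k\le\bigl(C(1+A)^lh^{l+1}\bigr)^{k+1}(1+Ch)^n\binom n{k+1}.
\end{equation}
In particular,
\[
\max_{n\le N}e_n^k\le\ee^{CT}\,\frac{\bigl(CT(1+A)^lh^l\bigr)^{k+1}}{(k+1)!}.
\]
\end{thm}

\begin{proof}
The number of evaluations follows from \eqref{eq:cells}. Fix $n$ and put
$\Delta_j=v-Y_j$. Since $v(t)=U+W_n(t)+\int_{T_{n-1}}^t\fb(s,v)\dd s$, we have
$\|\Delta_0\|_*\le Ch$, and \eqref{eq:picard} gives
\[
\Delta_{j+1}(t)=\int_{T_{n-1}}^t(I-\Pi)[\fb(\cdot,v)]\dd s
+\int_{T_{n-1}}^t\Pi\bigl[\fb(\cdot,v)-\fb(\cdot,Y_j)\bigr]\dd s .
\]
The identity
\[
\partial_U\bigl(\fb(t,v)-\fb(t,Y_j)\bigr)
=\bigl(\fb_u(t,v)-\fb_u(t,Y_j)\bigr)\partial_Uv+\fb_u(t,Y_j)\,\partial_U\Delta_j
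\]
shows that $\|\fb(\cdot,v)-\fb(\cdot,Y_j)\|_*\le(L+M\ee^{LT})\|\Delta_j\|_*$.
Together with Lemma~\ref{lem:interp}, this yields
\[
\|\Delta_{j+1}\|_*\le Ch\mu^l+Ch\|\Delta_j\|_* .
\]
After $l$ steps, and because $h\le T$, we obtain
$\|\Delta_l\|_*\le\alpha:=C(1+A)^lh^{l+1}$. Now
$\F_n(U)-\G_n^*(U)=\Delta_l(T_n;U)$. So $\alpha$ bounds both the values and the
Lipschitz constant of $\F_n-\G_n^*$.

For stability, let $p_j=\sup\|\partial_UY_j\|$. Then $p_0=1$ and
$p_{j+1}\le1+hSLp_j$, whence $\Lip\G_n^*\le p_l\le1+Ch$. We can now apply
\eqref{eq:rec2} with all $\alpha_j=\alpha$, which gives \eqref{eq:full}.
\end{proof}

\begin{rem}
The bound \eqref{eq:full} has the form of the smooth estimate \eqref{eq:GH}. It
requires no regularity of the source beyond integrability, and no relation
between the coarse grid and the discontinuities. For $r=1$, $l=3$ and a cell
starting at $0$, put $X(t)=\int_0^tw_1\dd s$. Then
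\[
\V_3=\operatorname{span}\Bigl\{1,\ t,\ t^2,\ X,\ tX,\ \textstyle\int_0^tX\dd s,\ X^2\Bigr\}.
\]
The function $X^2$ carries the information that is missing in
Theorem~\ref{thm:barrier}.
\end{rem}

\begin{rem}
The Fekete property was used only to bound $\Pi$. Any nodes with a bounded
Lebesgue constant can be used instead. For switching sources the elements of
$\V_l$ are piecewise polynomials. The work needed to set up the coefficients does
grow with the number of switchings. It involves only scalar functions, however,
and it is done once, in parallel over the intervals.
\end{rem}

\section{Application to pulse-width-modulated sources}\label{sec:pwm}

Let $g:[0,T]\to[-1,1]$ be a reference signal with Lipschitz constant $K$. Let
$\zeta_m(t)$ be the fractional part of $mt/T$. The PWM signal with $m$ switching
periods is
\[
f_m(t):=\psi(\zeta_m(t),g(t)),\qquad
\psi(\zeta,\gamma):=\mathbf 1_{\{\zeta<\gamma\}}-\mathbf 1_{\{\zeta<-\gamma\}} .
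\]
For $g(t)=\sin(2\pi t/T)$ this is the signal of the circuit model in
\cite{GKNS}. We consider $u'=f_0(t,u)+f_m(t)b$ with $\|b\|=1$, and split it as
$\fb=f_0+gb$ and $\ft=(f_m-g)b$.

Since $f_m$ takes only the values $0$ and $\pm1$, we have
$|f_m-g|\ge\min(|g|,1-|g|)$. For the sine wave, no $L^p$ norm of $\ft$ tends to
zero as $m\to\infty$. The primitive does.

\begin{prop}\label{prop:pwm}
We have $\|\ft\|_{L^\infty}\le1$ and $\|W\|_{L^\infty}\le(2KT+1)T/m$.
\end{prop}

\begin{proof}
The first bound holds because $f_m$ is either zero or equal to the sign of $g$.
On one switching period, $g$ stays within $\varepsilon=KT/m$ of its value $g_0$
at the left endpoint. The function $\psi$ is nondecreasing in $\gamma$, and
$\int_0^1\psi(\zeta,\gamma)\dd\zeta=\max(-1,\min(1,\gamma))$. So the means of
$f_m$ and of $g$ over the period both lie in
$[g_0-\varepsilon,g_0+\varepsilon]$. The complete periods therefore contribute
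at most $2\varepsilon T$ to $\|W(t)\|$, and the last incomplete period
contributes at most $T/m$.
\end{proof}

Put $\vartheta:=\min(h,1/m)$. The proposition gives $\eta_N\le C/m$,
$\Omega_N\le C\vartheta$ and $\omega_j\le C\vartheta$. Under the hypotheses of
Theorems~\ref{thm:upper}, \ref{thm:shift} and~\ref{thm:full}, respectively, we
obtain the following bounds, with $C$ independent of $m$, $h$ and $k$.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
\hline
coarse propagator & bound for $k!\,C^{-(k+1)}e_N^k$ & order $l(k+1)$ holds if\\
\hline
reduced, $\Gb_n$ & $(m^{-1}+h^l)(M\vartheta+h^l)^k$ & $m\ge h^{-l}$\\
shifted, $\Gh_n$ & $(h\vartheta+h^l)^{k+1}$ & $l\le2$ or $m\ge h^{1-l}$\\
fitted, $\G_n^*$ & $h^{l(k+1)}$ & always\\
\hline
\end{tabular}
\end{center}
In the last row one can take $A=1$, with one cell per interval. The first row
justifies the choice of the sine wave as coarse input in \cite{GKNS}, also for
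nonlinear problems, when the switching is fast enough.

\section{Conclusions}\label{sec:conclusions}

We have determined the worst-case error of Parareal with a reduced coarse
problem, up to a constant factor per iteration. A nonlinear problem gains one
order per iteration, whatever the order of the coarse method, unless the
primitive of the omitted source is small. Linear information on the source
raises the gain to two orders and no further. A coarse method fitted to the
iterated integrals of the source restores the full order $l(k+1)$ for all
integrable sources, with $O(N)$ function evaluations per coarse pass.

As in \cite{GH,GKNS}, the fine propagator was taken to be exact, and the
constants depend on the derivatives of the smooth part. The results are
therefore not uniform in the stiffness, and they do not cover the
differential-algebraic eddy current model of \cite{GKNS}. We have not studied
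the practical efficiency of the fitted propagator, whose bound on the number of
stages grows like $l(r+1)^{l-1}$.

\end{document}
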